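\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=magenta]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture}{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\supp}{supp}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\MM}{{\mathcal M}}

\begin{document}

\title{Distance Reducing Markov Bases of Graphs}
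\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove the conjecture of Clarke, Kosta and Milner that a minimal Markov basis of the toric ideal of a graph is distance reducing as soon as it distance-reduces the circuits. In particular, we exhibit a graph on $14$ vertices whose minimal Markov basis is unique, distance-reduces every circuit, and is not distance reducing. We also provide a test that is valid for all graphs: every Markov basis distance-reduces every move whose terms admit no quadric. As a consequence, all Markov bases of a graph without $4$-cycles are distance reducing.
\end{abstract}

\maketitle

\section*{Introduction}

Markov bases link commutative algebra with statistics. By a theorem of Diaconis and Sturmfels \cite{DS}, a set of integer moves connects all fibers of a matrix exactly when the corresponding binomials generate its toric ideal. Such a set can therefore drive a random walk on any fiber. When the matrix is the incidence matrix of a graph $G$, a fiber consists of the multigraphs supported on $G$ with a prescribed degree sequence, and the ideal is the toric ideal $I_G$ of the graph.

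Connectivity alone does not say how directly one can travel between two points of a fiber. Takemura and Aoki \cite{TA} call a Markov basis \emph{distance reducing} if any two points of a fiber can be brought closer in the $1$-norm by applying a single move to one of them. With such a basis, a greedy procedure joins two points in a number of steps bounded by their distance. The Graver basis has this property, but it is usually far larger than a minimal Markov basis. A basic problem is thus to decide when a minimal Markov basis is distance reducing.

It is enough to test the property on the elements of the Graver basis, and one would like a smaller test set. The circuits are the natural candidate. Clarke and Kosta \cite{CK} showed that they suffice for certain classes of monomial curves. Recently, Clarke, Kosta and Milner proposed that they suffice for all graphs.

\begin{conjecture}[{\cite[Conjecture 3.1]{CKM}}]
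A minimal Markov basis of the toric ideal of a graph is distance reducing if and only if it distance-reduces the circuits.
\end{conjecture}

In \cite{CKM}, the conjecture is proved when $I_G$ is a complete intersection. It is also verified there for all graphs on at most $7$ vertices, and for all graphs on $8$ vertices with at most $16$ edges.

In this paper, we show that the conjecture is false. We first identify a large class of graphs in which \emph{every} Markov basis distance-reduces all circuits, namely bipartite graphs with two pendant triangles (see Proposition \ref{prop:circuits}). We then find a graph in this class whose minimal Markov basis is unique and is not distance reducing (see Theorem \ref{thm:counter}). Because the basis is unique, the conjecture cannot be saved by a careful choice of basis. A planar counterexample on $12$ vertices is given in Example \ref{ex:planar}.

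In both graphs, the failure is caused by quadrics that can be applied without making progress. Our second main result, Theorem \ref{thm:quadrics}, says that quadrics are involved in every failure. In an arbitrary graph, a move whose two terms admit no quadric is distance-reduced by every Markov basis. This yields a test set that works for all graphs. It also proves a strong form of the conjecture for graphs without $4$-cycles, with no complete intersection hypothesis (see Corollary \ref{cor:test}).

The closest earlier work on the combinatorial side is that of Reyes, Tatakis and Thoma \cite{RTT}, who describe the minimal and the indispensable binomials of $I_G$ through the chords of closed walks. The jumps and parallel pairs that we use are adapted from their chords and their configuration $F_4$. We give direct proofs, since the walks that occur here need not be primitive.

The paper is arranged as follows. Section \ref{sec:prelim} fixes terminology. In Section \ref{sec:circuits}, we study the circuits of bipartite graphs with two pendant triangles, and in Section \ref{sec:counter} we give the counterexamples. In Section \ref{sec:walks}, we describe the fibers of certain closed walks by a terminating reduction on matchings. We apply this description in Section \ref{sec:quadrics} to prove Theorem \ref{thm:quadrics}.

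\section{Preliminaries}\label{sec:prelim}

Let $G=(V,E)$ be a finite simple graph with vertex-edge incidence matrix $A$. We identify a vector $u\in\NN^E$ with a monomial in the edges, and we write $[ab]$ for the variable of the edge $ab$. Thus $u\le u'$ means that $u$ divides $u'$, and $Au$ is the vector of vertex degrees of $u$. We say that $u$ \emph{contains} the edges in $\supp u$.

\begin{definition}
\begin{enumerate}[(a)]
\item The \emph{fiber} of a monomial $u$ is $\{u'\in\NN^E : Au'=Au\}$. Its \emph{fiber graph} joins two monomials when they contain a common edge.
\item A \emph{move} is a nonzero vector $z\in\ZZ^E$ with $Az=0$. We write $z=z^+-z^-$, where the \emph{terms} $z^+,z^-\in\NN^E$ have disjoint supports. Note that $\|z^+\|_1=\|z^-\|_1$.
\item A sum of moves is \emph{conformal} if no edge has opposite signs in two of the summands. A move is \emph{primitive} if it is not a conformal sum of two moves. The primitive moves form the \emph{Graver basis}.
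\item A \emph{circuit} is a move with inclusion-minimal support and relatively prime entries.
\item A set $\MM$ of moves is a \emph{Markov basis} if any two monomials in a common fiber are joined, within that fiber, by steps from $\pm\MM$. It is \emph{minimal} if no proper subset is a Markov basis. We do not distinguish bases that differ in the signs of their elements.
\end{enumerate}
\end{definition}

Every monomial in the fiber of $u$ is supported on the subgraph induced by the vertices that $u$ covers. We use this fact without further comment. Minimal Markov bases are described by fiber graphs as follows.

\begin{theorem}[{\cite[Theorems 2.6 and 2.7]{CKT}}]\label{thm:CKT}
A set $\MM$ of moves is a minimal Markov basis if and only if, for every fiber, the elements of $\MM$ whose terms lie in that fiber form a spanning tree on the set of connected components of the fiber graph.
\end{theorem}

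We call a move \emph{minimal} if its terms lie in different components of their fiber graph. These are the moves that occur in some minimal Markov basis. If the fiber of $z^+$ is exactly $\{z^+,z^-\}$, then every Markov basis contains $z$ or $-z$, and $z$ is called \emph{indispensable}.

\begin{definition}\label{def:reduce}
A move $z$ \emph{distance-reduces} a move $w$ if, after possibly changing the signs of $z$ and $w$, we have
\[
z^+\le w^+\quad\text{and}\quad \|(w^+-z)-w^-\|_1<\|w\|_1 .
\]
A set of moves distance-reduces $w$ if one of its elements does. It is \emph{distance reducing} if it distance-reduces every move. From now on we shorten ``distance-reduces'' to ``reduces''.
\end{definition}

\begin{observation}\label{obs:reduce}
Suppose $z^+\le w^+$. Since $w^+-z^+$ and $w^-$ have disjoint supports,
\[
\|(w^+-z)-w^-\|_1=\|w^+\|_1-\|z^+\|_1+\|z^--w^-\|_1=\|w\|_1-2\sum_{e\in E}\min(z^-_e,w^-_e).
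\]
This has the following consequences.
\begin{enumerate}[(i)]
\item The move $z$ reduces $w$ if and only if, for suitable signs, $z^+\le w^+$ and $z^-$ contains an edge of $w^-$.
\item If $z$ reduces a conformal summand of $w$, then $z$ reduces $w$.
\item If $z$ reduces $w$ and $\|z\|_1<\|w\|_1$, then $w$ is not minimal. Indeed, with the signs of (i), the monomial $w^+-z$ shares an edge with $w^+$ and an edge with $w^-$. In particular, minimal moves are primitive.
\end{enumerate}
\end{observation}

An even cycle $C$ of $G$ gives a move $c_C$, defined up to sign, with entries $\pm1$ alternating along $C$. The moves of $4$-cycles are the quadrics of $I_G$.

\begin{definition}
A monomial \emph{admits a quadric} if it contains two opposite edges of some $4$-cycle of $G$.
\end{definition}

\begin{example}
Let $G=K_4$, with perfect matchings $u_1,u_2,u_3$. These three monomials form a fiber, and its fiber graph has no edges. Up to symmetry, a minimal Markov basis contains $u_1-u_2$ and $u_1-u_3$ but not $u_2-u_3$. The only step it allows at $u_2$ or at $u_3$ leads to $u_1$, so it does not reduce $u_2-u_3$. Here the failure is already visible on a circuit, as noted in \cite{CKM}.
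\end{example}

\section{Circuits of Bipartite Graphs with Two Pendant Triangles}\label{sec:circuits}

In this section, we introduce the class of graphs that contains our counterexamples. In this class, the hypothesis of the conjecture always holds.

\begin{notation}\label{not:G}
Let $H$ be a bipartite graph, and let $s$ and $t$ be distinct vertices of $H$. We write $G(H)$ for the graph obtained by adding four new vertices $s',s'',t',t''$ and the edges of the triangles $ss's''$ and $tt't''$.

For a path $P$ from $s$ to $t$ in $H$, let $c_P$ be the following move. Its entries along $P$ are $2,-2,2,\dots$, starting at $s$. Let $\varepsilon$ be the sign of the last of these. The entries on $ss',ss'',s's''$ are $-1,-1,1$, and the entries on $tt',tt'',t't''$ are $-\varepsilon,-\varepsilon,\varepsilon$.

All paths from $s$ to $t$ have lengths of the same parity. Hence, for any two such paths, possibly equal,
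\[
w(P,P')=\tfrac12(c_P+c_{P'})
\]
is a move. Finally, for $z\in\ZZ^E$ we let $\tau(z)$ be the entry of $z$ on $s's''$.
\end{notation}

\begin{proposition}\label{prop:circuits}
Every Markov basis of $G(H)$ reduces every circuit.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:flow} below, the support of any move contains the support of some $c_C$ or some $c_P$. So every circuit has one of these two forms, up to sign. If the cycle $C$ or the path $P$ has a chord in $H$, then the circuit is reduced by an indispensable move by Lemma \ref{lem:chord}(b). Otherwise, the circuit is itself indispensable by Lemma \ref{lem:chord}(a), and it reduces itself.
\end{proof}

\begin{lemma}\label{lem:flow}
Let $z$ be a move of $G(H)$ with $\tau(z)\ge0$. Then $z$ is a conformal sum of moves $\pm c_C$, with $C$ a cycle of $H$, and of exactly $\tau(z)$ moves $w(P,P')$. In each of the latter, the sum $c_P+c_{P'}$ is conformal.
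\end{lemma}

\begin{proof}
The equations at $s'$ and $s''$ show that $z$ has entry $-\tau(z)$ on both $ss'$ and $ss''$. Orient the edges of $H$ from the color class of $s$ to the other class, and view the restriction of $z$ to $H$ as an integer flow. This flow is conserved at all vertices other than $s$ and $t$, and its net outflow at $s$ is $2\tau(z)$. It is therefore a conformal sum of unit flows around cycles and of $2\tau(z)$ unit flows along paths from $s$ to $t$. Group the paths into pairs. Since the entries of a move on the two triangles are determined by its restriction to $H$, this gives the required decomposition.
\end{proof}

The next lemma is the usual chord argument for bipartite graphs (compare \cite{OH,V}).

\begin{lemma}\label{lem:chord}
\begin{enumerate}[(a)]
\item If $C$ is an induced cycle of $H$, then $c_C$ is indispensable. If $P$ is an induced path from $s$ to $t$ in $H$, then $c_P$ is indispensable.
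\item Let $w$ be a move, and let $\Gamma$ be a path or a cycle of $H$ whose edges lie alternately in $w^+$ and in $w^-$. If $\Gamma$ has a chord in $H$, then there is an induced cycle $C$ of $H$ with $V(C)\subseteq V(\Gamma)$ such that $c_C$ reduces $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $c$ be $c_C$ or $c_P$. The support of $c$ is an induced subgraph of $G(H)$, and the only moves supported on it are the multiples of $c$. So every monomial in the fiber of $c^+$ has the form $c^+-kc=(1-k)c^++kc^-$ with $k\in\ZZ$. Nonnegativity forces $k\in\{0,1\}$.

(b) Choose a chord whose ends are joined by a subpath $\Gamma'$ of $\Gamma$ that is as short as possible. Then $\Gamma'$ and the chord form an induced cycle $C$. Since $H$ is bipartite, $\Gamma'$ has odd length at least three. One term of $c_C$ consists of the first, third, \dots, last edges of $\Gamma'$, and it divides one term of $w$. The other term of $c_C$ contains the second edge of $\Gamma'$, which lies in the other term of $w$. Now apply Observation \ref{obs:reduce}(i).
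\end{proof}

\section{Counterexamples to the Conjecture}\label{sec:counter}

In this section, we choose $H$ so that minimal Markov bases of $G(H)$ fail to reduce a move $w(P,P')$ with $P\ne P'$.

\begin{notation}
Let $H_1$ be the graph formed by the two paths
\[
P_1=(s,x,a_1,a_2,a_3,t)\quad\text{and}\quad P_2=(s,b_3,b_2,b_1,y,t)
\]
and the three edges $a_1b_1$, $a_2b_2$, $a_3b_3$. It is bipartite, with color classes $\{s,a_1,a_3,b_2,y\}$ and $\{t,a_2,b_1,b_3,x\}$. The graph $G_1=G(H_1)$ has $14$ vertices and $19$ edges, and it is shown in Figure \ref{fig:G1}.
\end{notation}

\begin{figure}[h]
\begin{center}
\begin{tikzpicture}[scale=0.95, every node/.style={inner sep=2pt}]
\node (s) at (0,0) {$s$};
\node (s1) at (-1.3,0.7) {$s'$};
\node (s2) at (-1.3,-0.7) {$s''$};
\node (x) at (1.3,1) {$x$};
\node (a1) at (2.8,1) {$a_1$};
\node (a2) at (4.5,1) {$a_2$};
\node (a3) at (6.2,1) {$a_3$};
\node (t) at (9,0) {$t$};
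\node (t1) at (10.3,0.7) {$t'$};
\node (t2) at (10.3,-0.7) {$t''$};
\node (b3) at (2,-1) {$b_3$};
\node (b2) at (4.5,-1) {$b_2$};
\node (b1) at (6.2,-1) {$b_1$};
\node (y) at (7.7,-1) {$y$};
\draw[very thick] (s)--(x) (a1)--(a2) (a3)--(t) (s)--(b3) (b2)--(b1) (y)--(t) (s1)--(s2) (t1)--(t2);
\draw[dashed, thick] (x)--(a1) (a2)--(a3) (b3)--(b2) (b1)--(y) (s)--(s1) (s)--(s2) (t)--(t1) (t)--(t2);
\draw[gray] (a1)--(b1) (a2)--(b2) (a3)--(b3);
\end{tikzpicture}
\caption{The graph $G_1$. The thick and the dashed edges form the two terms of $w(P_1,P_2)$.}\label{fig:G1}
\end{center}
\end{figure}

\begin{theorem}\label{thm:counter}
The graph $G_1$ has a unique minimal Markov basis. This basis reduces every circuit, but it is not distance reducing.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:unique}, every minimal move of $G_1$ is indispensable, so the minimal Markov basis is unique. It reduces every circuit by Proposition \ref{prop:circuits}. By Lemma \ref{lem:stuck}, it does not reduce $w(P_1,P_2)$.
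\end{proof}

\begin{lemma}\label{lem:stuck}
The move $w=w(P_1,P_2)$ is not minimal, and no minimal move of $G_1$ reduces it.
\end{lemma}

\begin{proof}
We first list the fiber of $w^+$. A monomial in this fiber has degree two at $s$ and $t$, and degree one at every other vertex. On the first triangle it is either $[s's'']$ or $[ss'][ss'']$, and similarly on the second. Thus its restriction to $H_1$ has degree two or zero at each of $s$ and $t$. The color classes of $H_1$ have the same size, and $s$ and $t$ lie in different classes, so these two degrees are equal.

If both degrees are two, then the monomial is
\[
\sigma=[s's''][t't''][sx][sb_3][a_3t][yt]
\]
times a perfect matching of the $4$-cycle $(a_1,a_2,b_2,b_1)$. If both are zero, then it is
\[
\sigma'=[ss'][ss''][tt'][tt''][xa_1][b_1y]
\]
times a perfect matching of the $4$-cycle $(a_2,a_3,b_3,b_2)$. Hence the fiber consists of the four monomials
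\[
u_1=\sigma[a_1a_2][b_1b_2],\quad u_2=\sigma[a_1b_1][a_2b_2],\quad u_3=\sigma'[a_2b_2][a_3b_3],\quad u_4=\sigma'[a_2a_3][b_2b_3].
\]
We have $w=u_1-u_4$. The fiber graph is the path $u_1,u_2,u_3,u_4$, which is connected. Therefore none of the moves $u_1-u_3$, $u_1-u_4$, $u_4-u_2$, whose terms lie in this fiber, is minimal.

Let $z$ be a minimal move with $z^+\le u_1$. Then $u_1-z$ lies in the fiber, so $z=u_1-u_2$. Its term $z^-=[a_1b_1][a_2b_2]$ contains no edge of $u_4$. In the same way, the only minimal move with $z^+\le u_4$ is $z=u_4-u_3$, and its term $z^-=[a_2b_2][a_3b_3]$ contains no edge of $u_1$. The claim follows from Observation \ref{obs:reduce}(i).
\end{proof}

\begin{lemma}\label{lem:unique}
Every minimal move of $G_1$ is indispensable.
\end{lemma}

\begin{proof}
Let $z$ be a minimal move. It is primitive, so by Lemma \ref{lem:flow} it is, up to sign, either $c_C$ or $w(P,P')$ with $c_P+c_{P'}$ conformal. If $C$, $P$ or $P'$ had a chord, then Lemma \ref{lem:chord}(b) would give a move of smaller norm that reduces $z$. This is impossible by Observation \ref{obs:reduce}(iii). So $C$, $P$ and $P'$ are induced. By Lemma \ref{lem:chord}(a), it remains to treat $z=w(P,P')$ with $P\ne P'$.

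An induced path from $s$ to $t$ that starts with $s,x,a_1$ avoids $b_3$. It also avoids $b_2$, because both remaining neighbors of $b_2$ are adjacent to $a_1$. An induced path that starts with $s,b_3$ avoids $x$. It also avoids $a_1$ and $a_2$: entering them from $b_2$ or $b_1$, it could leave only through $a_3$, which is adjacent to $b_3$, or through another neighbor of $b_2$; and after $a_3$ it must go to $t$. So the induced paths are $P_1$, $P_2$ and
\[
P_3=(s,x,a_1,b_1,y,t),\qquad P_4=(s,b_3,a_3,t).
\]
The pair $\{P_1,P_2\}$ is excluded by Lemma \ref{lem:stuck}. For each of the other five pairs, $P\cup P'$ is an induced subgraph of $H_1$ with exactly one cycle $C$. This cycle consists of an arc of $P$ and an arc of $P'$, each of length at least two.

The first edges of the two arcs have the same sign in $z$, and their second edges have the opposite sign. Each term of $c_C$ contains the first edge of one arc and the second edge of the other. Hence no term of $c_C$ divides $z^+$ or $z^-$.

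Now let $u$ lie in the fiber of $z^+$. Since $u$ has degree one at $s'$, we have $\tau(u)\in\{0,1\}$. Thus one of $u-z^+$ and $u-z^-$ has $\tau=0$, and by Lemma \ref{lem:flow} it is a multiple of $c_C$. By the previous paragraph, this multiple is zero. Therefore $z$ is indispensable.
\end{proof}

If we do not ask for uniqueness, there is a smaller counterexample. In it, the move that is not reduced is itself minimal.

\begin{example}\label{ex:planar}
Let $H_2$ have the five layers $\{s\}$, $\{a,a'\}$, $\{b,b'\}$, $\{c,c'\}$, $\{t\}$, and all edges between consecutive layers. Then $G_2=G(H_2)$ is a planar graph with $12$ vertices and $18$ edges. Consider the fiber with degree two at $s$ and $t$ and degree one elsewhere. Comparing the color classes of $H_2$ shows that the restriction of a monomial to $H_2$ has degree two at one of $s,t$ and degree zero at the other. So the fiber consists of four monomials,
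\begin{align*}
\{p_1,p_2\}&=[s's''][sa][sa'][tt'][tt'']\cdot\{[bc][b'c'],\ [bc'][b'c]\},\\
\{q_1,q_2\}&=[t't''][ct][c't][ss'][ss'']\cdot\{[ab][a'b'],\ [ab'][a'b]\},
\end{align*}
and these two sets are the components of the fiber graph.

By Theorem \ref{thm:CKT}, a minimal Markov basis $\MM$ contains exactly one of the four moves $p_i-q_j$. After relabeling, it is $p_1-q_1$. Then the only step that $\MM$ can allow at $p_2$ leads to $p_1$, which has no edge in common with $q_2$. Likewise, the only possible step at $q_2$ leads to $q_1$, which has no edge in common with $p_2$. So $\MM$ does not reduce $p_2-q_2$. Together with Proposition \ref{prop:circuits}, this shows that every minimal Markov basis of $G_2$ reduces all circuits, and that none is distance reducing.
\end{example}

\section{Closed Walks and Their Fibers}\label{sec:walks}

For the remainder of the paper, $G$ is an arbitrary graph. In this section, we represent the monomials in the fiber of a closed walk by matchings. Under a condition on the walk, we reduce every matching to one of two normal forms.

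\begin{notation}
Let $W=(v_0,\dots,v_{n-1})$ be a closed walk of even length $n\ge6$. Vertices and edges may be repeated. We call the indices \emph{positions}, read them modulo $n$, and place them in order on a circle. A pair $\{i,i+1\}$ is a \emph{step}, and it is even or odd according to the parity of $i$. We write $W^0$ and $W^1$ for the products of the edges $v_iv_{i+1}$ over the even and the odd steps, respectively. These two monomials lie in the same fiber.
\end{notation}

The following notions are modeled on the even chords, the effectively crossing odd chords, and the $F_4$ of \cite{RTT}. They refer to positions rather than vertices.

\begin{definition}
\begin{enumerate}[(a)]
\item A \emph{jump} is a pair $\{i,j\}$ of nonconsecutive positions with $v_iv_j\in E$. It is \emph{splitting} if $i\not\equiv j \pmod 2$. Otherwise, its \emph{parity} is that of $i$ and $j$.
\item Two jumps \emph{cross} if their four positions are distinct and alternate around the circle.
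\item A \emph{parallel pair} consists of two jumps $\{i,j\}$ and $\{i+1,j+1\}$ with $i\equiv j\pmod 2$. Its \emph{sides} are the steps $\{i,i+1\}$ and $\{j,j+1\}$. It is \emph{degenerate} if $v_i=v_{j+1}$ or $v_{i+1}=v_j$.
\item The walk $W$ is \emph{tight} if it has no splitting jump and any two crossing jumps of opposite parity form a parallel pair.
\item A \emph{matching} of $W$ is a partition of the positions into steps and jumps. Its monomial is the product of the corresponding edges.
\end{enumerate}
\end{definition}

\begin{observation}\label{obs:pairs}
\begin{enumerate}[(i)]
\item The jumps of a parallel pair cross and have opposite parity. Since $n\ge6$, they determine the sides.
\item If a parallel pair is degenerate, then $[v_iv_j][v_{i+1}v_{j+1}]=[v_iv_{i+1}][v_jv_{j+1}]$. Otherwise, $(v_i,v_{i+1},v_{j+1},v_j)$ is a $4$-cycle of $G$, and the sides give two opposite edges of it.
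\item Every monomial $u$ in the fiber of $W^0$ is the monomial of a matching. Indeed, the degree of $u$ at a vertex $v$ is the number of positions $i$ with $v_i=v$, so the ends of the edges of $u$ can be assigned bijectively to the positions.
\end{enumerate}
\end{observation}

\begin{proposition}\label{prop:tight}
Let $W$ be tight, and let $\Sigma$ be a set of odd steps that contains the sides of every nondegenerate parallel pair. Then every monomial in the fiber of $W^0$, other than $W^0$, contains the edge of each odd step outside $\Sigma$.
\end{proposition}

\begin{proof}
Let $u$ be in the fiber, and represent it by a matching. If the matching contains a parallel pair, replace the pair by its sides. This produces a matching with two fewer jumps, and it removes no step. By Lemma \ref{lem:pair} below, repeating the operation ends in a matching without jumps. Such a matching consists of all even steps or of all odd steps.

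By Observation \ref{obs:pairs}(ii), the monomial changes only when a nondegenerate pair is replaced, and in that case the two new steps lie in $\Sigma$. If the process ends with the even steps, then no such replacement took place, and $u=W^0$. If it ends with the odd steps, then $u$ is obtained from $W^1$ by exchanging the edges of some distinct steps of $\Sigma$ for other edges. The claim follows.
\end{proof}

\begin{lemma}\label{lem:pair}
If a matching of a tight walk contains a jump, then it contains a parallel pair.
\end{lemma}

\begin{proof}
Suppose not. Then any two crossing jumps of the matching have the same parity. Form a graph on the jumps of the matching by joining two of them when they cross, and let $K$ be a connected component. All positions covered by $K$ have the same parity. So they cut the circle into open arcs, each containing an odd number of positions.

Fix one such arc. Some position in it is matched to a position outside it. The latter is not covered by $K$, so it lies in a different arc, and the two positions form a jump $f\notin K$. Both sides of $f$ on the circle contain positions covered by $K$. No jump of $K$ crosses $f$, because $K$ is a component. Hence $K$ is the union of two nonempty sets of jumps that lie on opposite sides of $f$. No jump in one set crosses a jump in the other, which contradicts the connectedness of $K$.
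\end{proof}

\section{Distance Reduction in the Absence of Quadrics}\label{sec:quadrics}

In this section, we prove our second main result. We state it first and then establish the two lemmas on which it rests.

\begin{theorem}\label{thm:quadrics}
Let $G$ be a graph, and let $w$ be a move such that neither $w^+$ nor $w^-$ admits a quadric. Then every Markov basis of $G$ reduces $w$.
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:short} and \ref{lem:long}, after possibly replacing $w$ by $-w$, there are a tight closed walk $W$ and a set $\Sigma$ of odd steps with the following properties.
\begin{enumerate}
\item[(W1)] We have $W^0\le w^+$.
\item[(W2)] The set $\Sigma$ contains the sides of every nondegenerate parallel pair.
\item[(W3)] Some odd step outside $\Sigma$ has its edge $e$ in $w^-$.
\end{enumerate}
The edge $e$ lies in $W^1$ but not in $W^0$, so the fiber of $W^0$ has more than one element. Hence a Markov basis contains, up to sign, a move $z$ with $z^+\le W^0\le w^+$. By Proposition \ref{prop:tight}, the monomial $W^0-z$ contains $e$. Since $W^0$ does not, $e$ lies in $z^-$. Thus $z$ reduces $w$ by Observation \ref{obs:reduce}(i).
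\end{proof}

\begin{notation}\label{not:Q}
Fix $w$ as in Theorem \ref{thm:quadrics}. An edge is \emph{positive} or \emph{negative} according to the sign of its entry in $w$. A walk is \emph{alternating} if it traverses each edge $e$ at most $|w_e|$ times and consecutive edges have opposite signs. An alternating walk is \emph{closable} if its length is odd and at least three, and its two ends are adjacent in $G$.

Closable walks exist. To see this, take $|w_e|$ copies of each edge $e$, and at every vertex pair the positive copies with the negative ones. This decomposes the copies into closed alternating walks of even length at least four. Deleting the last edge of one of them leaves a closable walk.

We fix a closable walk $Q=(v_0,\dots,v_m)$ whose length $m$ is as small as possible. A \emph{detour} of $Q$ is a quadruple $0\le i<j<k<l\le m$ such that
\[
i\equiv k,\quad j\equiv l,\quad i\not\equiv j \pmod 2,\qquad v_iv_k\in E,\quad v_jv_l\in E.
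\]
Its \emph{length} is $(j-i)+(l-k)$, which is even and at least two. All congruences below are modulo $2$.
\end{notation}

\begin{observation}\label{obs:Q}
\begin{enumerate}[(i)]
\item If $0\le h<h'\le m$, $h\not\equiv h'$ and $v_hv_{h'}\in E$, then $h'=h+1$ or $(h,h')=(0,m)$. Otherwise, $(v_h,\dots,v_{h'})$ would be a shorter closable walk.
\item If $(i,i+1,k,k+1)$ is a detour, then $v_i=v_{k+1}$ or $v_{i+1}=v_k$. Otherwise, $v_iv_{i+1}$ and $v_kv_{k+1}$ would be opposite edges of a $4$-cycle with the same sign, and a term of $w$ would admit a quadric.
\item We have $m\ge5$. Indeed, if $m=3$, then $v_0\ne v_2$ and $v_1\ne v_3$, because consecutive edges have opposite signs. So $Q$ would close up to a $4$-cycle whose opposite edges $v_0v_1$ and $v_2v_3$ have the same sign.
\end{enumerate}
\end{observation}

\begin{lemma}\label{lem:short}
Suppose that every detour of $Q$ has length two. Then, up to the sign of $w$, the closed walk $W=(v_0,\dots,v_m)$ is tight and satisfies \textup{(W1)--(W3)} with $\Sigma=\emptyset$.
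\end{lemma}

\begin{proof}
Choose the sign of $w$ so that $v_0v_1$ is positive. Then (W1) holds, and the step $\{1,2\}$ gives (W3). The walk has length at least six by Observation \ref{obs:Q}(iii), and it has no splitting jump by Observation \ref{obs:Q}(i). Two crossing jumps of opposite parity form a detour. This detour has length two, so the jumps form a parallel pair, and the pair is degenerate by Observation \ref{obs:Q}(ii). Thus $W$ is tight and (W2) holds.
\end{proof}

\begin{lemma}\label{lem:long}
Suppose that $Q$ has a detour of length at least four. Among such detours, choose $(i,j,k,l)$ of least length $\lambda$. Then, up to the sign of $w$, the closed walk
\[
W=(v_i,v_{i+1},\dots,v_j,\ v_l,v_{l-1},\dots,v_k)
\]
is tight and satisfies \textup{(W1)--(W3)}, where $\Sigma$ consists of the two steps that join $j$ to $l$ and $k$ to $i$.
\end{lemma}

\begin{proof}
Choose the sign of $w$ so that $v_iv_{i+1}$ is positive. Put $\alpha=\{i,\dots,j\}$ and $\beta=\{k,\dots,l\}$. We keep these labels for the positions of $W$, but parity in $W$ is counted from its first position $i$.

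The parts of $Q$ on $\alpha$ and on $\beta$ have odd length, and both begin and end with a positive edge. So the even steps of $W$ are the positive steps of these two parts. The odd steps are their negative steps together with $\Sigma$. This gives (W1). Since $\lambda\ge4$, there is at least one negative step, which gives (W3). Also, $W$ has length $\lambda+2\ge6$.

Two positions in the same part have equal parity in $W$ exactly when their labels are congruent. Positions $h\in\alpha$ and $h'\in\beta$ have equal parity in $W$ exactly when $h\not\equiv h'$. We now examine the jumps of $W$ in three steps.

\textbf{Step 1:} \emph{There is no splitting jump.}

By Observation \ref{obs:Q}(i), a jump inside $\alpha$ or inside $\beta$ is not splitting. Suppose that $\{h,h'\}$ is a jump with $h\in\alpha$, $h'\in\beta$ and $h\equiv h'$. Reversing $Q$ if necessary, we may assume that $h\equiv i$. Then $(h,j,h',l)$ is a detour. It is shorter than $\lambda$, because $\{i,k\}$ is a step of $W$ and so $(h,h')\neq(i,k)$. Hence its length is two, that is, $h=j-1$ and $h'=l-1$.

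By Observation \ref{obs:Q}(ii), either $v_{j-1}=v_l$ or $v_j=v_{l-1}$. Accordingly, consider the walk
\[
(v_i,\dots,v_{j-1}=v_l,\dots,v_k)\qquad\text{or}\qquad (v_i,\dots,v_j=v_{l-1},\dots,v_k),
\]
in which the indices decrease after the junction. It uses each step of $Q$ at most once. The edges $v_{j-1}v_j$ and $v_{l-1}v_l$ are both positive, and exactly one of them is omitted, so the signs alternate at the junction as well. The ends $v_i$ and $v_k$ are adjacent, and the length $\lambda-1$ is odd with $3\le\lambda-1<m$. This is a closable walk shorter than $Q$, a contradiction.

\textbf{Step 2:} \emph{The only possible jumps between $\alpha$ and $\beta$ are $\{j,k\}$ and $\{i,l\}$.}

Let $\{h,h'\}$ be such a jump, with $h\in\alpha$ and $h'\in\beta$. By Step 1, we have $h\not\equiv h'$. By Observation \ref{obs:Q}(i), either $h'=h+1$ or $(h,h')=(0,m)$. The first case forces $(h,h')=(j,k)$, and the second forces $(h,h')=(i,l)$.

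\textbf{Step 3:} \emph{Two crossing jumps of opposite parity form a parallel pair, which is degenerate or has its sides in $\Sigma$.}

A jump inside $\alpha$ does not cross a jump inside $\beta$. Nor does it cross $\{j,k\}$ or $\{i,l\}$, since $i$ and $j$ are the ends of $\alpha$. The same holds for a jump inside $\beta$. So, by Step 2, there are two possibilities.

If both jumps lie inside $\alpha$, or both lie inside $\beta$, then they form a detour shorter than $\lambda$. This detour has length two, so the jumps form a parallel pair. It is degenerate by Observation \ref{obs:Q}(ii).

Otherwise, the jumps are $\{j,k\}$ and $\{l,i\}$. In $W$, the position $j$ is followed by $l$, and $k$ is followed by $i$. So these jumps form a parallel pair whose sides are the two steps of $\Sigma$.

Steps 1 and 3 show that $W$ is tight and satisfies (W2).
\end{proof}

Theorem \ref{thm:quadrics} gives a replacement for the circuit test.

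\begin{corollary}\label{cor:test}
Let $G$ be a graph.
\begin{enumerate}[(a)]
\item A Markov basis of $G$ is distance reducing if and only if it reduces every primitive move that has a term admitting a quadric.
\item If $G$ has no $4$-cycle, then every Markov basis of $G$ is distance reducing. In particular, any two monomials $u$ and $u'$ in a common fiber are joined by at most $\frac12\|u-u'\|_1$ steps from any Markov basis.
\end{enumerate}
\end{corollary}

\begin{proof}
Every move is a conformal sum of primitive moves. By Observation \ref{obs:reduce}(ii), it therefore suffices to reduce the primitive moves. Those whose terms admit no quadric are reduced by Theorem \ref{thm:quadrics}. This proves (a) and the first claim of (b). For the last claim, the formula in Observation \ref{obs:reduce} shows that each reduction lowers the distance by at least two.
\end{proof}

The moves supported within the support of a circuit form, together with zero, a lattice of rank one. For the moves that are not reduced in Section \ref{sec:counter}, this lattice has rank two. This leads to the following question.

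\begin{question}
Is there a constant $r$ such that a minimal Markov basis of any graph is distance reducing as soon as it reduces the primitive moves whose support carries a lattice of moves of rank at most $r$? Does $r=2$ suffice?
\end{question}

\begin{thebibliography}{99}

\bibitem{CKT}
H.~Charalambous, A.~Katsabekis, and A.~Thoma,
\emph{Minimal systems of binomial generators and the indispensable complex of a toric ideal},
Proc. Amer. Math. Soc. \textbf{135} (2007), 3443--3451.

\bibitem{CK}
O.~Clarke and D.~Kosta,
\emph{Distance reducing Markov bases},
preprint, 2024.

\bibitem{CKM}
O.~Clarke, D.~Kosta, and A.~Milner,
\emph{Distance reduction in bouquet decompositions and toric ideals of graphs},
arXiv:2605.13662, 2026.

\bibitem{DS}
P.~Diaconis and B.~Sturmfels,
\emph{Algebraic algorithms for sampling from conditional distributions},
Ann. Statist. \textbf{26} (1998), 363--397.

\bibitem{OH}
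H.~Ohsugi and T.~Hibi,
\emph{Toric ideals generated by quadratic binomials},
J. Algebra \textbf{218} (1999), 509--527.

\bibitem{RTT}
E.~Reyes, C.~Tatakis, and A.~Thoma,
\emph{Minimal generators of toric ideals of graphs},
Adv. in Appl. Math. \textbf{48} (2012), 64--78.

\bibitem{TA}
A.~Takemura and S.~Aoki,
\emph{Distance-reducing Markov bases for sampling from a discrete sample space},
Bernoulli \textbf{11} (2005), 793--813.

\bibitem{V}
R.~H. Villarreal,
\emph{Rees algebras of edge ideals},
Comm. Algebra \textbf{23} (1995), 3513--3524.

\end{thebibliography}

\end{document}
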